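\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remas}[theo]{Remarks}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}

\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cor}{Cor}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\A{{\bf A}}
\def\G{{\bf G}_m}
\def\calo{{\mathcal O}}
\def\hH{\widehat H}

\title[Duality for tori over $p$-adic function fields]
{An id\`ele class proof of duality for tori over $p$-adic function fields}
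\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\small {\bf Abstract.} Let $T$ be a torus over the function field
of a $p$-adic curve. Harari and Szamuely proved that $\Sha^1(T)$ is a finite
group dual to $\Sha^2$ of the dual torus. We give a short proof which derives
this from the classical theorems of Tate and Lichtenbaum, using the cohomology
of the finite Galois group of a splitting field. The pairing comes with an
explicit formula. From it one reads off their theorem that degree 3 cohomology
accounts for all failures of the Hasse principle for torsors under $T$.}

\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a smooth proper geometrically integral curve over a finite
extension $k$ of $\Q_p$, and let $K$ be its function field. Each closed point
$v\in X^{(1)}$ gives a completion $K_v$, and to a $K$-torus $T$ one attaches
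the groups
$$
\Sha^i(T):=\Ker\Big[H^i(K,T)\to\prod_{v\in X^{(1)}}H^i(K_v,T)\Big].
$$
Write $T'$ for the dual torus, obtained by exchanging characters and
cocharacters. Our purpose is to give a new proof of the main theorem of Harari
and Szamuely (\cite{hs}, Theorem 4.1).

\begin{theo}\label{intro1}{\rm (= Theorem \ref{dual})}
For every $K$-torus $T$ the groups $\Sha^1(T)$ and $\Sha^2(T')$ are finite,
and there is a perfect pairing
$$\Sha^1(T)\times\Sha^2(T')\to\Q/\Z.$$
\end{theo}

According to \cite{hs}, the statement had been announced by Scheiderer in
2002. The proof in \cite{hs} uses the motivic complex $\Z(2)$ to set up a
duality of Artin--Verdier type over open subsets of $X$, close to that of
Scheiderer and van Hamel \cite{svh}. It combines this with duality over the
two-dimensional local fields $K_v$, and then follows compactly supported
cohomology as the open subset shrinks, one prime at a time. The
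generalizations by Izquierdo \cite{izq} and Tian \cite{tian} build on the same
strategy.

None of these steps occurs below. Let $L|K$ be a finite Galois extension with
group $G$ which splits $T$, and let $M$ be the character module of $T$. Since
$k$ has strict cohomological dimension 2, the functor $H^2(K,-)$ is right
exact on tori, and this forces
$$H^2(K,T')\cong(M\otimes\br L)_G.$$
So the only duality we need is the one for $\br L$, which does not involve
$T$. By Lichtenbaum's theorem \cite{licht} (also an ingredient of \cite{hs}),
the dual of $\br L$ differs from the id\`ele class group $C$ of $L$ only by
uniquely divisible groups, and these are invisible to the cohomology of $G$.
Thus $\hH^0(G,\Hom(M,C))$ is dual to $\hH^{-1}(G,M\otimes\br L)$. The first
group has $\Sha^1(T)$ as a quotient, the second has $\Sha^2(T')$ as a
subgroup, and it only remains to see that they match.

The method also shortens the principal application (\cite{hs}, Theorem 5.1).
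It concerns the reciprocity map $\rho_Y:H^3_{\rm lc}(Y,\Q/\Z(2))\to\Q/\Z$ on
locally constant classes, whose definition is recalled in Section \ref{hasse}.

\begin{theo}\label{intro2}{\rm (= Theorem \ref{obstr})}
A torsor $Y$ under a $K$-torus which has an adelic point and satisfies
$\rho_Y=0$ has a $K$-point.
\end{theo}

In \cite{hs} the passage from Theorem \ref{intro1} to Theorem \ref{intro2}
requires a chain of compatibilities in derived categories. Here the
obstructing classes are written down and evaluated directly. We do not
revisit the extension to reductive groups in the last section of \cite{hs}.

Several of the ideas have earlier sources. The use of id\`ele classes of a
splitting field follows Tate's treatment of tori over number fields
\cite{tate}. Computing a right exact functor on tori from its values on
induced tori is a device of Kottwitz (\cite{kott}, \S 2). The vanishing of
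$H^3$ which makes it applicable is known (\cite{svh}, \S 4 and \cite{hs},
Remark 2.3). Proposition \ref{gm} is a form of a theorem of Scheiderer and van
Hamel on Brauer groups of open curves (\cite{svh}, (3.5)). Yamazaki
(\cite{yam}, Theorem 5.1) deduced that theorem from Lichtenbaum's, as we do;
see also \cite{krs} for an id\`elic version in positive characteristic. We
prove all these statements in the form we need, so that the argument rests only
on standard Galois cohomology and on the classical facts (A)--(D) of Section
\ref{mult}.

\bigskip

\noindent{\bf Notation and conventions.}\smallskip

\noindent{\em Abelian groups.\/} If $A$ is a discrete torsion group,
$A^D=\Hom(A,\Q/\Z)$ is its profinite dual. We call a homomorphism of abelian
groups a {\em near isomorphism\/} if its kernel and cokernel are uniquely
divisible. For instance, if $A$ is the product of $\Z$, $\Z_p^d$ and a finite
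group, the map from $A$ to its profinite completion is a near isomorphism,
because $\widehat\Z/\Z$ is uniquely divisible.\smallskip

\noindent{\em Tori.\/} We fix $T$, $L$, $G$ and $M$ as above, so that
$T(L)=\Hom(M,L^\times)$ and $T'=M\otimes\G$. Tate cohomology is denoted by
$\hH^i$ and coinvariants by a subscript $G$. For a $G$-module $A$ we put
$$h^i(A):=\hH^i(G,\Hom(M,A)).$$
As $M$ is free over $\Z$, short exact sequences of $G$-modules give long exact
sequences for the $h^i$.\smallskip

\noindent{\em Function fields.\/} Let $W$ be the smooth proper curve with
function field $L$, and $k'$ its field of constants. A closed point $w\in W$
has completion $L_w$, valuation ring $\calo_w\subset L_w$ and residue field
$\kappa(w)$. We use the $G$-modules
$$
U=\prod_w\calo_w^\times,\quad I=\prod_w{}'\,L_w^\times,\quad C=I/L^\times,
\quad B=\br L,\quad R=\bigoplus_wH^1(\kappa(w),\Q/\Z),
$$
the product defining $I$ being restricted with respect to the
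$\calo_w^\times$. For $v\in X^{(1)}$ we set
$L_v=L\otimes_KK_v=\prod_{w|v}L_w$ and $B_v=\br L_v=\bigoplus_{w|v}\br L_w$.

\section{Duality for the multiplicative group}\label{mult}

We start by listing the classical results to be used. In (A)--(D), $\kappa$
is a finite extension of $\Q_p$.\smallskip

\noindent(A) {\em Local fields\/} (\cite{cg}, II.5; \cite{cl}, Chapters XIII,
XIV). We have $H^3(\kappa,A)=0$ for every discrete Galois module $A$, torsion
or not. The isomorphism $\inv:\br\kappa\to\Q/\Z$ commutes with corestriction.
The pairing $(a,\chi)\mapsto\inv(a\cup\chi)$ identifies $H^1(\kappa,\Q/\Z)^D$
with the profinite completion of $\kappa^\times$. In particular,
$\Z\to(\br\kappa)^D$ and $\kappa^\times\to H^1(\kappa,\Q/\Z)^D$ are near
isomorphisms.\smallskip

\noindent(B) {\em Theorems of Tsen and Lang\/} (\cite{cg}, II.3.3). The
function field of a curve over $\bar\kappa$ and the maximal unramified
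extension of $\kappa((t))$ are $C_1$ fields. They thus have cohomological
dimension $\leq 1$ and trivial Brauer group.\smallskip

\noindent(C) {\em Theorems of Tate and Lichtenbaum.\/} Let $V$ be a smooth
proper geometrically integral $\kappa$-curve with Jacobian $J$. Then
$H^2(\kappa,J)=0$ (\cite{adt}, Corollary I.3.4). The group $\pic^0V$ has
finite index in $J(\kappa)$, so $\pic V$ is the product of $\Z$, some $\Z_p^d$
and a finite group (\cite{adt}, Lemma I.3.3). The pairing
$$\pic V\times\br V\to\Q/\Z,\qquad
\Big(\sum n_xx,\beta\Big)\mapsto\sum n_x\inv\beta(x)$$
identifies $(\br V)^D$ with the profinite completion of $\pic V$
(\cite{licht}, Theorem 4). In particular, $\pic V\to(\br V)^D$ is a near
isomorphism, and a class in $\br V$ vanishing at all closed points is
zero.\smallskip

\noindent(D) {\em Residues\/} (\cite{cl}, XII.3; \cite{cg}, Chapter II,
Annexe; \cite{gms}, Part I, \S\S 7--8). Let $F$ be complete for a discrete
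valuation $w$ with residue field $\kappa$. There is an exact sequence
\begin{equation}\label{witt}
0\to\br\kappa\to\br F\stackrel{\partial}\to H^1(\kappa,\Q/\Z)\to0.
\end{equation}
Composing the residue $H^3(F,\Q/\Z(2))\to\br\kappa$ with $\inv$ gives a map
$\inv_w$ to $\Q/\Z$ which commutes with corestriction in finite extensions of
$F$. For $a\in F^\times$ and $\beta\in\br F=H^2(F,\Q/\Z(1))$ put
$(a,\beta)_w=\inv_w(a\cup\beta)$, where $a$ stands for its Kummer class. Up to
signs depending only on conventions,
\begin{equation}\label{symb}
(a,\beta)_w=\begin{cases}
w(a)\inv\beta&\text{if }\beta\in\br\kappa,\\
\inv(\bar a\cup\partial\beta)&\text{if $a$ is a unit with reduction }\bar a.
\end{cases}
\end{equation}
Finally, each $\gamma\in H^3(\kappa(V),\Q/\Z(2))$ satisfies the reciprocity
law $\sum_x\inv_x\gamma=0$, the sum running over the closed points of
$V$.\smallskip

We shall handle near isomorphisms by means of the following lemma.

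\begin{lem}\label{near}${}$

\noindent$(1)$ Products and composites of near isomorphisms are near
isomorphisms. If two of the three maps in a morphism of short exact sequences
are near isomorphisms, so is the third.

\noindent$(2)$ A near isomorphism of $G$-modules induces isomorphisms on all
$h^i$.
\end{lem}

\begin{proof}
(1) The case of products is clear. In the other cases the three kernels and
the three cokernels form a six-term exact sequence, and one applies the five
lemma to multiplication by $m>0$ on that sequence.

(2) Factor the map through its image, and note that all $h^i(A)$ vanish when
$A$ is uniquely divisible.
\end{proof}

For $a\in I$ and $\beta\in B$ put $(a,\beta)=\sum_w(a_w,\beta)_w$. The sum is
finite by (\ref{symb}). This pairing is $G$-invariant, and it is trivial on
$L^\times$ by the reciprocity law. By (\ref{witt}) and (\ref{symb}), the local
pairings also induce pairings of $\calo_w^\times$ with $H^1(\kappa(w),\Q/\Z)$,
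hence of $U$ with $R$.

\begin{prop}\label{gm}
The maps of $G$-modules
$$L_v^\times\to B_v^D,\qquad U\to R^D,\qquad C\to B^D$$
given by these pairings are near isomorphisms. Moreover, the map
$B\to\prod_vB_v$ is injective.
\end{prop}

\begin{proof}
Dualizing (\ref{witt}), we get for each $w$ a morphism of exact sequences
$$
\begin{CD}
0@>>>\calo_w^\times@>>>L_w^\times@>>>\Z@>>>0\\
@.@VVV@VVV@VVV\\
0@>>>H^1(\kappa(w),\Q/\Z)^D@>>>(\br L_w)^D@>>>(\br\kappa(w))^D@>>>0.
\end{CD}
$$
The kernel of the surjection $\calo_w^\times\to\kappa(w)^\times$ is uniquely
divisible, since $\kappa(w)$ has characteristic 0. So the outer vertical maps
are near isomorphisms by (\ref{symb}) and (A), and hence so is the middle one.
Taking products settles the first two maps of the proposition.

For the third we use the exact sequence
\begin{equation}\label{fadd}
0\to\br W\to B\stackrel{\partial}\longrightarrow R
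\stackrel{\sum\Cor}\longrightarrow H^1(k',\Q/\Z)\to0.
\end{equation}
Its left half is the usual description of the Brauer group of a smooth curve
in characteristic 0. To obtain the right half, let
$\overline W=W\times_{k'}\bar k$ and apply the functor $H^2(k',-)$, which is
right exact by (A), to the exact sequences
$$
\bar k(\overline W)^\times\to\Div\overline W\to\pic\overline W\to0,\qquad
J(\bar k)\to\pic\overline W\stackrel{\deg}\longrightarrow\Z\to0,
$$
where $J$ is the Jacobian of $W$. By (B) and Shapiro's lemma the first gives
$B\to R\to H^2(k',\pic\overline W)\to0$. By (C) the second gives
$H^2(k',\pic\overline W)\cong H^2(k',\Z)\cong H^1(k',\Q/\Z)$. The divisor map
induces the residues and the degree induces the sum of the corestrictions,
whence (\ref{fadd}).

Now compare the dual of (\ref{fadd}) with the divisor sequence of $C$:
\begin{equation}\label{big}
\minCDarrowwidth 18pt
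\begin{CD}
0@>>>k'^\times@>>>U@>>>C@>>>\pic W@>>>0\\
@.@VVV@VVV@VVV@VVV\\
0@>>>H^1(k',\Q/\Z)^D@>>>R^D@>>>B^D@>>>(\br W)^D@>>>0.
\end{CD}
\end{equation}
The middle square commutes by construction, and induces the two outer vertical
maps. By (\ref{symb}) and the projection formula these are, up to sign, the
near isomorphisms of (A) and (C). We have seen that $U\to R^D$ is a near
isomorphism. Cutting each row into two short exact sequences and applying
Lemma \ref{near} (1) twice, we find that $C\to B^D$ is one too.

Finally, a class in $B$ which dies in all $B_v$ has no residues, so it lies in
$\br W$. It vanishes at all closed points by (\ref{witt}), and is therefore
zero by (C).
\end{proof}

\section{Tate--Shafarevich groups: reduction to a finite group}

In this section we express both $\Sha^2(T')$ and $\Sha^1(T)$ through the
cohomology of $G$. The key statement is the following.

\begin{prop}\label{coinv}
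Corestriction induces isomorphisms
$$(M\otimes B)_G\stackrel\sim\to H^2(K,T'),\qquad
(M\otimes B_v)_G\stackrel\sim\to H^2(K_v,T')$$
which are compatible with localization.
\end{prop}

\begin{proof}
Let $F$ be $K$ or $K_v$. We first check that $H^3(F,S)=0$ for every $F$-torus
$S$. Let $F_1$ be $K\bar k$ in the first case and the maximal unramified
extension of $K_v$ in the second. By (B) and the Kummer sequence,
$H^i(F_1,S)$ is zero for $i\geq2$ and divisible for $i=1$. Since $H^1(F_1,S)$
has finite exponent by Hilbert's Theorem 90, it is zero as well. Therefore
$H^3(F,S)=H^3(\gal(F_1|F),S(F_1))$. This vanishes by (A), because
$\gal(F_1|F)$ is the absolute Galois group of a $p$-adic field.

Put $L_F=L\otimes_KF$. For each $G$-lattice $N$ we have the $F$-torus
$N\otimes\G$, which is split over $L_F$. The corestriction from
$H^2(L_F,N\otimes\G)=N\otimes\br L_F$ is $G$-invariant, so it induces a map
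$$c_N:(N\otimes\br L_F)_G\to H^2(F,N\otimes\G),$$
natural in $N$ and compatible with the base change from $K$ to $K_v$. For
$N=\Z[G]$ the torus is the Weil restriction of $\G$ from $L_F$ to $F$, and
$c_N$ is the isomorphism of Shapiro's lemma. So $c_N$ is bijective whenever
$N$ is free over $\Z[G]$.

Choose an exact sequence $N_1\to N_0\to M\to0$ with $N_0$ and $N_1$ free of
finite rank over $\Z[G]$. The kernels of both maps are lattices, so by the
vanishing of $H^3$ the sequence stays exact under $H^2(F,-\otimes\G)$. It also
stays exact under $(-\otimes\br L_F)_G$. Hence $c_M$ is bijective.
\end{proof}

Recall that $\hH^{-1}(G,A)$ is the kernel of the norm map $A_G\to A$.

\begin{cor}\label{sha2}
The first isomorphism of Proposition \ref{coinv} identifies $\Sha^2(T')$ with
$$\Ker\Big[\hH^{-1}(G,M\otimes B)\to\prod_v\hH^{-1}(G,M\otimes B_v)\Big].$$
\end{cor}

\begin{proof}
We have to show that an element of $(M\otimes B)_G$ which dies in every
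$(M\otimes B_v)_G$ has norm zero. Its norm dies in every $M\otimes B_v$, and
$M\otimes B\to\prod_v(M\otimes B_v)$ is injective by Proposition \ref{gm}.
\end{proof}

We turn to $\Sha^1(T)$. By Hilbert's Theorem 90 and Shapiro's lemma we have
$H^1(K,T)=h^1(L^\times)$ and $H^1(K_v,T)=h^1(L_v^\times)$. Let
$\delta:h^0(C)\to h^1(L^\times)$ be the boundary map of
$1\to L^\times\to I\to C\to1$.

\begin{prop}\label{sha1}${}$

\noindent$(1)$ There is an exact sequence
$h^0(I)\to h^0(C)\stackrel\delta\to\Sha^1(T)\to0$.

\noindent$(2)$ The map $h^0(U)\to h^0(C)$ has finite cokernel.
\end{prop}

\begin{proof}
(1) By the long exact sequence it is enough to show that
$h^1(I)\to\prod_vh^1(L_v^\times)$ is injective. Let $c$ be a cocycle in
$\Hom(M,I)$ whose component $c_v$ is, for each $v$, the coboundary of some
$t_v\in\Hom(M,L_v^\times)$. Put $U_v=\prod_{w|v}\calo_w^\times$. For almost
all $v$, the cocycle $c_v$ has values in $\Hom(M,U_v)$ and $v$ is unramified
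in $L$. For such $v$ a uniformizer $\pi$ of $K_v$ gives a $G$-equivariant
retraction $L_v^\times\to U_v$, namely $(a_w)\mapsto(a_w\pi^{-w(a_w)})$.
Composing $t_v$ with it, we may assume $t_v\in\Hom(M,U_v)$. Then $(t_v)$ lies
in $\Hom(M,I)$ and has coboundary $c$.

(2) By the top row of (\ref{big}), the cokernels of
$h^0(U)\to h^0(U/k'^\times)$ and $h^0(U/k'^\times)\to h^0(C)$ embed in
$h^1(k'^\times)$ and $h^0(\pic W)$, respectively. Let $A$ be $k'^\times$ or
$\pic W$, and let $n=|G|$. Multiplication by $n$ on $A$ has finite kernel and
cokernel. Factoring it through $nA$, we see that it has finite kernel on
$h^i(A)$. But $n$ kills $h^i(A)$, so this group is finite.
\end{proof}

\section{The duality theorem for tori}

We can now put the pieces together.

\begin{theo}\label{dual}
For every $K$-torus $T$ the groups $\Sha^1(T)$ and $\Sha^2(T')$ are finite,
and there is a perfect pairing
$$\langle\ ,\ \rangle:\Sha^1(T)\times\Sha^2(T')\to\Q/\Z.$$
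\end{theo}

\begin{proof}
Let $A$ be a torsion $G$-module. The dual of the norm map
$(M\otimes A)_G\to M\otimes A$ is the norm map $\Hom(M,A^D)\to\Hom_G(M,A^D)$.
So the cokernel of the latter is dual to the kernel of the former, that is,
$h^0(A^D)=\hH^{-1}(G,M\otimes A)^D$, naturally in $A$. Write
$$H=\hH^{-1}(G,M\otimes B),\quad H_v=\hH^{-1}(G,M\otimes B_v),\quad
H_R=\hH^{-1}(G,M\otimes R).$$
Proposition \ref{gm} and Lemma \ref{near} (2) then give isomorphisms
\begin{equation}\label{three}
h^0(C)\cong H^D,\qquad h^0(L_v^\times)\cong H_v^D,\qquad h^0(U)\cong H_R^D.
\end{equation}
Let $\Lambda\subset H^D$ be the image of $h^0(I)$. By Proposition \ref{sha1}
(1) we have $H^D/\Lambda\cong\Sha^1(T)$.

{\em The subgroup $\Lambda$ is closed and of finite index.\/} By the middle
square of (\ref{big}), the map $h^0(U)\to h^0(C)$ corresponds under
(\ref{three}) to the dual of $\partial:H\to H_R$. Its image is therefore
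compact, and it has finite index by Proposition \ref{sha1} (2). As $U\subset
I$, the group $\Lambda$ is a union of finitely many cosets of this image.

{\em The annihilator of $\Lambda$ in $H$ is $\Sha^2(T')$.\/} Let
$t=(t_v)\in\Hom_G(M,I)$, and let $\alpha\in H$ have images $\alpha_v\in H_v$.
By definition of the pairing between $I$ and $B$, the value of $t$ on $\alpha$
is the sum of the values of the $t_v$ on the $\alpha_v$. So $\Lambda$ kills
$\alpha$ if all $\alpha_v$ vanish. Conversely, suppose that $\Lambda$ kills
$\alpha$. Taking $t$ supported at a single $v$, we see that all of
$h^0(L_v^\times)=H_v^D$ kills $\alpha_v$, and so $\alpha_v=0$. The claim now
follows from Corollary \ref{sha2}.

By Pontryagin duality, the quotient of $H^D$ by a closed subgroup is the dual
of the annihilator of that subgroup. Hence the finite group $\Sha^1(T)$ is the
dual of $\Sha^2(T')$, which is then finite as well.
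\end{proof}

Let us record the formula for the pairing. Suppose that $t\in\Hom(M,I)$ has
$G$-invariant image $\bar t\in\Hom(M,C)$, and that $\alpha\in\Sha^2(T')$ is
the corestriction of $\sum_i\chi_i\otimes\beta_i\in M\otimes B$. Then
\begin{equation}\label{formula}
\langle\delta\bar t,\alpha\rangle=\sum_i\sum_w\big(t(\chi_i)_w,\beta_i\big)_w.
\end{equation}

\section{The reciprocity obstruction for torsors under tori}\label{hasse}

In this section $H^3(-)$ means \'etale cohomology with coefficients in
$\Q/\Z(2)$. Let $Y$ be a torsor under $T$ with an adelic point
$(P_v)\in Y(\A_K)$. Thus $P_v\in Y(K_v)$, and almost all $P_v$ are integral on
a model of $Y$ over an open subset of $X$. Following \cite{hs}, let
$H^3_{\rm lc}(Y,\Q/\Z(2))$ be the subgroup of $H^3(Y)/\im H^3(K)$ formed by
the classes whose restriction to $Y_{K_v}$ comes from $H^3(K_v)$ for every
$v$. For such a class $\xi$ put
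$$\rho_Y(\xi)=\sum_v\inv_v\xi(P_v).$$
The sum is finite because $\xi(P_v)$ is unramified for almost all $v$. It is
well defined by the reciprocity law, and it does not depend on $(P_v)$.

\begin{theo}\label{obstr}
A torsor $Y$ under a $K$-torus which has an adelic point and satisfies
$\rho_Y=0$ has a $K$-point.
\end{theo}

Choose $y\in Y(L)$ and write $\sigma(y)=c_\sigma\cdot y$ for $\sigma\in G$.
The cocycle $c$ represents the class $[Y]\in\Sha^1(T)$. In view of Theorem
\ref{dual}, the next proposition shows that $\rho_Y=0$ forces $[Y]=0$, and so
it proves Theorem \ref{obstr}.

\begin{prop}\label{eval}
For each $\alpha\in\Sha^2(T')$ there is a class
$\xi\in H^3_{\rm lc}(Y,\Q/\Z(2))$ such that
$\rho_Y(\xi)=-\langle[Y],\alpha\rangle$.
\end{prop}

\begin{proof}
Let $E$ be the group of invertible functions on $Y_L$. For $\chi\in M$ define
$f_\chi\in E$ by $f_\chi(s\cdot y)=\chi(s)$. An invertible function on a split
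torus is a constant times a character, so there is an exact sequence of
$G$-modules
$$1\to L^\times\to E\to M\to0$$
in which $f_\chi$ maps to $\chi$. Using Proposition \ref{coinv}, write
$\alpha$ as the corestriction of $\sum_i\chi_i\otimes\beta_i\in M\otimes B$,
and set
$$\xi=\sum_i\Cor_{Y_L|Y}(f_{\chi_i}\cup\beta_i)\in H^3(Y).$$

We check that $\xi$ is locally constant. The map
$(E\otimes B_v)_G\to H^3(Y_{K_v})$ given by
$f\otimes\beta\mapsto\Cor(f\cup\beta)$ sends the image of
$L^\times\otimes B_v$ into that of $H^3(K_v)$. It therefore induces a map
$$(M\otimes B_v)_G\to H^3(Y_{K_v})/\im H^3(K_v).$$
This map sends the localization of $\alpha$, which is zero, to the restriction
of $\xi$.

To evaluate $\xi$, write $P_v=t_v\cdot y$ with
$t_v\in T(L_v)=\Hom(M,L_v^\times)$, so that $t_v(\chi)=f_\chi(P_v)$. For each
$\chi$, both $f_\chi$ and its inverse take integral values at almost all
$P_v$. Hence $t=(t_v)$ lies in $\Hom(M,I)$. Since $G$ fixes the $P_v$, we have
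$\sigma(t)t^{-1}=c_\sigma^{-1}$. Thus $\bar t$ is $G$-invariant and
$\delta\bar t=-[Y]$. Corestriction commutes with pullback along $P_v$ and with
the local invariants, so by (\ref{formula})
$$
\rho_Y(\xi)=\sum_v\sum_i\inv_v\Cor_{L_v|K_v}\big(t_v(\chi_i)\cup\beta_i\big)
=\sum_i\sum_w\big(t(\chi_i)_w,\beta_i\big)_w=-\langle[Y],\alpha\rangle.
$$
This completes the proof.
\end{proof}

\begin{remas}\rm ${}$

\noindent(1) The pairing does not depend on $L$. Indeed, if a larger splitting
field $L_1$ is used, we may keep the same $y$. Replacing each
$\beta_i\in\br L_1$ by its corestriction to $L$ then changes neither $\alpha$
nor, by the projection formula, the right hand side of (\ref{formula}). Since
the construction is natural in $M$, the pairing is also functorial in $T$.

\noindent(2) In \S 5 of \cite{hs} a map
$\tau:\Sha^2(T')\to H^3_{\rm lc}(Y,\Q/\Z(2))$ is obtained from the
Hochschild--Serre spectral sequence of $Y$. That spectral sequence is
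compatible with corestriction and with cup products by classes from the base
field, so our $\xi$ is $\pm\tau(\alpha)$. Comparing Proposition \ref{eval}
with (\cite{hs}, Proposition 5.3), one sees that our pairing agrees with
theirs up to sign. This comparison is not used in the proofs above.
\end{remas}

\end{document}
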